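\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notas}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title[Arbitrary dynamics beyond the exponential ordering]
{Beyond the exponential ordering: arbitrary dynamics in scalar equations with one delay, with an application to Nicholson equations}
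\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The equation $y'(t)=-d\,y(t)+f(t,y(t-r))$, with $\partial_yf\geq -a$, is monotone for the exponential ordering when $a\,r\,e^{1+dr}\leq 1$. We prove that this inequality is the exact boundary between order and arbitrary dynamics. As soon as it fails, every polynomial map, in any dimension and on any ball, is the period map of a smooth periodic equation of this form, restricted to an invariant subspace which all solutions enter within one period. We then show that the autonomous equations $y'(t)=-d\,y(t)+f(y(t-r))$ realise a dense set of smooth maps of every dimension as return maps, and that the scalar Nicholson equations with periodic coefficients realise such a set as period maps. In particular, every hyperbolic attractor occurs as an attractor in each of the three classes.
\end{abstract}
\keywords{Delay differential equations, exponential ordering, realisation of dynamical systems, strange attractors, Nicholson equations}
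\subjclass[2020]{34K23, 34K19, 37C60, 37C65, 92D25}
\maketitle

\section{Introduction}\label{sec-intro}
Much of what is known about the global dynamics of delay equations rests on the preservation of an order. In a smooth strongly monotone system, a typical bounded trajectory approaches the equilibria in the autonomous case (Hirsch~\cite{hirs}) and a subharmonic solution in the periodic case (Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote}, Wang and Yao~\cite{waya}). The usual order rules out negative delayed feedback, and the exponential ordering of Smith and Thieme~\cite{smth90,smth91} was designed to admit a limited amount of it. For the scalar equation
\begin{equation}\label{eq:per}
y'(t)=-d\,y(t)+f(t,y(t-r))\,,\qquad \partial_yf\geq -a\,,
\end{equation}
the admissible amount is given by
\begin{equation}\label{eq:ST}
a\,r\,e^{1+dr}\leq 1\,.
\end{equation}
The same constant governs Ryabov's special solutions, which reduce an equation with a small delay to an ordinary one (see Driver~\cite{driv} and Pituk~\cite{pitu}). Novo et al.~\cite{nosv} developed the theory of this ordering for skew-product semiflows, and used it to find a globally attracting almost periodic solution of Nicholson systems. Their basic hypothesis, $r\,\beta^+e^{d^+r}<e$, is the strict form of~\eqref{eq:ST} with $a=\beta^+/e^2$.\smallskip

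This paper is concerned with what lies beyond~\eqref{eq:ST}. There are reasons to expect that some structure survives. For $y'(t)=-a\,y(t-r)$ the order is lost at $ar=1/e$, whereas stability lasts until $ar=\pi/2$. Autonomous equations with monotone feedback obey a Poincar\'e--Bendixson theorem for every delay (Mallet-Paret and Sell~\cite{mpse}). Chaotic motions are known for particular nonlinearities, from the work of Walther~\cite{walt}, an der Heiden and Walther~\cite{hewa}, and Lani-Wayda and Walther~\cite{lawa} (see also the recent preprint~\cite{mgch}), but these examples do not tell us which attractors are possible. The problem of realising prescribed dynamics by scalar delay equations goes back to Hale~\cite{hale}. Faria and Magalh\~aes~\cite{fama95} and Rybakowski~\cite{ryba} realised arbitrary jets and vector fields with a number of delays that grows with the dimension. With too few delays there are restrictions on the flow near an equilibrium~\cite{fama96}. As far as we know, it was not known whether one delay suffices for arbitrary dynamics.\smallskip

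In the first part of the paper we show that, for non-autonomous equations, there is no intermediate regime. If~\eqref{eq:ST} fails, by however little, then every polynomial map on a ball of $\R^n$, for any $n$, is exactly the period map of a smooth periodic equation~\eqref{eq:per} on an invariant subspace that absorbs all the solutions in one period (Theorem~\ref{th:periodic}). If~\eqref{eq:ST} holds and $a>0$, the same maps still occur on invariant subspaces, in analogy with the theorem of Smale~\cite{smal} for competitive systems, but chaos cannot be attracting. We also show that Ryabov's constant is an equally sharp boundary: with any larger Lipschitz constant, the solutions can be made to iterate an arbitrary smooth Lipschitz map of the line (Theorem~\ref{th:ryabov}).\smallskip

The second part removes the dependence on time. For any fixed $d\geq0$ and $r>0$, the equations of Mackey--Glass type
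\begin{equation}\label{eq:aut}
y'(t)=-d\,y(t)+f(y(t-r))\,,
\end{equation}
in which the only freedom is one function of one variable, realise a $C^\infty$-dense set of maps of every dimension as return maps (Theorem~\ref{th:aut}). For $d=0$ they realise all polynomial maps. Finally, the density statement is proved for the period maps of the scalar Nicholson equation, where the nonlinearity is fixed and only two periodic coefficients can be chosen (Theorem~\ref{th:nich}). Thus each of these classes contains hyperbolic strange attractors with any number of positive Lyapunov exponents.\smallskip

The proofs are constructive. As in~\cite{walt,hewa}, nonlinearities which are constant on large sets give return maps of finite rank. The storage of many variables at different places of one delay interval is familiar from delay-based computing (Appeltant et al.~\cite{appe}, Stelzer et al.~\cite{stel}). Two further devices are needed. In the periodic case, the oscillation that appears beyond~\eqref{eq:ST} is used to annihilate the dominant positive mode without losing the stored variables. In the autonomous case, the solution serves as its own clock, and a pair of narrow spikes in $f$ evaluates a prescribed polynomial at a time lag.\smallskip

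There are four more sections. Section~\ref{sec-preli} recalls the exponential ordering and fixes the notion of realisation. Section~\ref{sec-per} treats periodic equations on both sides of~\eqref{eq:ST}, and Section~\ref{sec-aut} treats autonomous equations. The application to Nicholson equations is given in Section~\ref{sec-nich}.

\section{Preliminaries on the exponential ordering and the realisation of maps}\label{sec-preli}
Let $d\geq0$, $r>0$ and $X=C([-r,0],\R)$, with the sup-norm. We write $y(t,\phi)$ for the solution with initial value $\phi\in X$, and $y_t(\theta)=y(t+\theta)$. Smooth means $C^\infty$. Given $a>0$, we consider~\eqref{eq:per} under the conditions
\begin{enumerate}[label=\upshape(\textbf{F\arabic*}),leftmargin=30pt]
\item\label{F1} $f\colon\R^2\to\R$ is smooth and $T$-periodic in $t$ for some $T>0$, and $\partial_yf$ is bounded;
\item\label{F2} $\partial_yf\geq -a$ on $\R^2$.
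\end{enumerate}
By the method of steps, the \emph{period map} $P\colon X\to X$, $\phi\mapsto y_T(\cdot,\phi)$ is smooth.

Put $\mu=d+1/r$. The positive cone of the exponential ordering is
\[
K=\{\psi\in X\mid \psi\geq0\ \text{ and }\ \theta\mapsto e^{\mu\theta}\psi(\theta)\ \text{ is nondecreasing}\}\,.
\]
If~\eqref{eq:ST} holds, then $-d\,\psi(0)+b\,\psi(-r)\geq-\mu\,\psi(0)$ for $\psi\in K$ and $b\geq-a$. By~\cite[Proposition~3.1]{smth91}, $K$ is then positively invariant for every equation $v'(t)=-d\,v(t)+b(t)\,v(t-r)$ with continuous $b\geq -a$. A standard argument with ordered segments gives the following consequence.

\begin{prop}\label{prop:tame}
Assume~\ref{F1}, \ref{F2} and~\eqref{eq:ST}. Let $\phi\in X$ and $s_0>0$ be such that $y(\cdot,\phi)$ and $y(\cdot,\phi+s_0)$ are bounded. Then $\|DP^k(\phi+s)\|=o(k^2)$ as $k\to\infty$, for almost every $s\in(0,s_0)$.
\end{prop}
\begin{proof}
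Let $v^s$ be the solution with initial value $1\in K$ of the variational equation along $y(\cdot,\phi+s)$. On $[0,r]$ we have $v^s(t)\geq e^{-\mu t}$ and
\[
(v^s)'(t)+\mu\,v^s(t)\geq r^{-1}\big(v^s(t)-e^{-\mu r}\big)\,.
\]
The right-hand side is positive for $t<r$, and therefore also for $t=r$. The solutions $v$ of the same equation with $\|v_0\|\leq1$ are uniformly bounded in $C^1[0,r]$. Hence there is a $C_s$ such that $C_s\,v^s_r\pm v_r\in K$ for all of them. The invariance of $K$ gives $\|DP^k(\phi+s)\|\leq C_s\,e^{\mu r}v^s(kT)$ for $kT\geq r$. Finally,
$\int_0^{s_0}v^s(t)\,ds=y(t,\phi+s_0)-y(t,\phi)$
is bounded, so that $\sum_k k^{-2}v^s(kT)<\infty$ for almost every $s$.
\end{proof}

From now on, $D$ denotes a closed ball in $\R^n$.

\begin{definition}\label{def:real}
(i) Let $U$ be an open subset of $X$, or of a closed affine hyperplane of $X$. A map $P\colon U\to U$ \emph{realises} a map $G\colon D\to\R^n$ if there are an open set $V\supset D$ in $\R^n$ and smooth maps $\Pi\colon U\to V$ and $\Theta\colon V\to U$ such that $\Theta|_D$ is an embedding and
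\[
P=\Theta\circ\Pi\ \text{ on } U\,,\qquad \Pi\circ\Theta=G\ \text{ on } D\,.
\]

(ii) A class of equations is \emph{universal} if, for every $n$ and $D$, the maps realised by its period maps are dense in $C^\infty(D,\R^n)$. For autonomous equations, period maps are replaced by first return maps to local sections.
\end{definition}

This notion transfers attractors, and not only invariant sets. Suppose that $W$ is open, $\overline W\subset D$ and $G(\overline W)\subset W$, and let $\Lambda=\bigcap_kG^k(\overline W)$. Then $P\circ\Theta=\Theta\circ G$ on $D$, so that $\Theta$ conjugates $G|_\Lambda$ with $P|_{\Theta(\Lambda)}$. Besides, $\Pi^{-1}(W)$ is a positively invariant open neighbourhood of $\Theta(\Lambda)$ in $U$. It is uniformly attracted by $\Theta(\Lambda)$, since $P^{k+1}=\Theta\circ G^k\circ\Pi$ on it.

By a \emph{hyperbolic attractor} we mean a set $\Lambda$ as above which is hyperbolic for a map $G$ that is an embedding on $\overline W$. Such attractors persist, up to topological conjugacy, under $C^1$-small perturbations (see~\cite[Chapter~18]{kaha}). We obtain the next statement.

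\begin{prop}\label{prop:attr}
Given a universal class and a hyperbolic attractor $\Lambda$, there is an equation in the class whose period map, or return map, has an attractor topologically conjugate to $\Lambda$.
\end{prop}

Products of Smale--Williams solenoids are examples with any number of expanding directions. The section ends with a classical fact on ridge functions (see~\cite{pink}).

\begin{lema}\label{lema:ridge}
Every polynomial map $G\colon\R^n\to\R^n$ can be written as
\begin{equation}\label{eq:ridge}
G(x)=\Gamma\,p(Ax)\,,\qquad p(u)=(p_1(u_1),\ldots,p_q(u_q))\,,
\end{equation}
with matrices $A\in\R^{q\times n}$, $\Gamma\in\R^{n\times q}$ and polynomials $p_j$. The maps~\eqref{eq:ridge} with $p_j(u)=e^{-u}$ for all $j$ are dense in $C^\infty(D,\R^n)$.
\end{lema}
\begin{proof}
By polarisation, the $k$-th powers of the linear forms $l$ span the homogeneous polynomials of degree $k$. For the second assertion, note that polynomials are dense and that $h^{-k}(1-e^{-h\,l(x)})^k\to l(x)^k$ in $C^\infty(D)$ as $h\to0$.
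\end{proof}

\section{Long-term behaviour on both sides of the monotonicity threshold}\label{sec-per}
After rescaling time, we take $r=1$ in all the remaining proofs. The change of variables $z=e^{dt}y$ takes~\eqref{eq:per} into
\begin{equation}\label{eq:z}
z'(t)=g(t,z(t-1))\,,\qquad g(t,z)=e^{dt}f\big(t,e^{-d(t-1)}z\big)\,.
\end{equation}
Condition~\ref{F2} becomes $\partial_zg\geq-a_*$, with $a_*=a\,e^d$, and~\eqref{eq:ST} becomes $a_*\leq1/e$. A smooth $g$ on $[0,T]\times\R$ which vanishes for $t$ near $0$ and $T$ determines a smooth $T$-periodic $f$. For this $f$, the function $e^{-dT}z(\cdot+T)$ solves~\eqref{eq:z} whenever $z$ does.

The \emph{window} of $z$ at time $t$ is $z^t(\tau)=z(t-1+\tau)$, $\tau\in[0,1]$, and $z^t(1)$ is its \emph{end value}. One \emph{step} of the equation is
\begin{equation}\label{eq:step}
z^{t+1}(\tau)=z^t(1)+\int_0^\tau g\big(t+\rho,z^t(\rho)\big)\,d\rho\,.
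\end{equation}
Up to a linear isomorphism between $X$ and $C[0,1]$, the period map with initial time $1$ is $z^1\mapsto e^{-dT}z^{T+1}$. We will work with this map, since a translation of $f$ in time moves the initial time to $0$.

A \emph{frame} $\cI=(I_1,\ldots,I_n)$ is an increasing sequence of disjoint nondegenerate compact intervals in $(0,1/2)$. A window \emph{stores} $u\in\R^n$ on $\cI$ if it is identically $u_i$ on each $I_i$. The difficulty lies in the end value in~\eqref{eq:step}, which is added to everything that is stored and cannot be cancelled directly with a small negative slope. It will be removed by means of the next lemma, which is the only place where the failure of~\eqref{eq:ST} is used.

\begin{lema}\label{lema:rot}
Let $a_*>1/e$, $n\geq1$ and $\delta_0\in(0,1/2)$. There exist an integer $m>n$, numbers $\lambda\in(0,a_*]$ and $\delta\in(0,\delta_0)$, and a map $\chi\in C_c^\infty(0,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\delta,1-\delta]$, such that the operator
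\begin{equation}\label{eq:S}
(S\psi)(\tau)=\psi(1)-\lambda\int_0^\tau\chi(\rho)\,\psi(\rho)\,d\rho
\end{equation}
satisfies $(S^m1)(1)=0$.
\end{lema}
\begin{proof}
Let $w$ solve $w'(t)=-\lambda\,w(t-1)$ with $w=1$ on $[-1,0]$. For $\lambda=1/e$ it is positive, by the invariance of $K$. For $\lambda>1/e$ all the solutions of this equation oscillate (see~\cite[Chapter~2]{gyla}). By continuous dependence, there is a $\lambda_0\in(1/e,a_*]$ for which the first zero $t_1$ of $w$ is bigger than $n$. As $w$ is strictly decreasing on $[t_1,t_1+1]$, we have $w(m)<0$ for the integer $m\in(t_1,t_1+1]$.

For $\lambda=\lambda_0$ and $\chi\equiv1$, the number $(S^m1)(1)$ equals $w(m)$. It depends continuously on $\chi\in L^1$, so that it is still negative for a cut-off $\chi$ with $\delta$ small. It equals $1$ for $\lambda=0$, and hence it vanishes for some $\lambda\in(0,\lambda_0)$.
\end{proof}

\begin{prop}\label{prop:lin}
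Let $a_*>0$, let $\cI$ and $\cJ$ be frames with $n$ and $q$ intervals, and let $M\in\R^{q\times n}$. There exist $T_0>2$, maps $b_0,b_1\in C_c^\infty(0,T_0)$ with $-a_*\leq b_0\leq0$, and linearly independent $\psi_1,\ldots,\psi_n\in C[0,1]$ vanishing at $0$, such that:
\begin{itemize}
\item[\rm(i)] The supports of $b_0$ and $b_1$ meet $[0,1]$ only in $\bigcup_i\Int I_i$. They do not meet the intervals $T_0-1+J_j$ or $[T_0-1+\min J_q,T_0]$.
\item[\rm(ii)] Let $\ep>0$, and let $z$ solve $z'(t)=(b_0(t)+\ep\,b_1(t))\,z(t-1)$. If $z^0$ stores $u$ on $\cI$ and has end value $\zeta$, then $z^1=\zeta+\ep\sum_iu_i\psi_i$. If, in addition, $a_*>1/e$ or $\zeta=0$, then $z^{T_0}$ stores $\ep^2Mu$ on $\cJ$.
\end{itemize}
\end{prop}
\begin{proof}
Take $\delta_0$ so that all the intervals $I_i$ and $J_j+1/2$ lie in $[\delta_0,1-\delta_0]$. If $a_*>1/e$, take $m,\lambda,\delta,\chi$ from Lemma~\ref{lema:rot}. Otherwise, choose them with the same properties except for $(S^m1)(1)=0$. Let $R=[1/2,1-\delta]$. If $\psi|_R$ is a nonzero polynomial, then $(S\psi)|_R$ is a polynomial whose degree is higher by one. In particular, $Q_0=(S^m1)|_R$ is a nonzero polynomial.

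For $\varphi\in C_c^\infty(\Int I_i)$, write $\widehat\varphi(\tau)=\int_0^\tau\varphi$. We claim that $\varphi\mapsto(S^m\widehat\varphi)|_R$ maps $C_c^\infty(\Int I_i)$ onto the polynomials of degree at most $m$. To see this, fix $\varphi_*$ in this space with integral $1$, and let $\varphi$ be its $k$-th derivative, $0\leq k\leq m$. On maps supported in $I_i$, the operator $S$ is just $-\lambda$ times integration. Thus $S^k\widehat\varphi=(-\lambda)^k\widehat\varphi_*$, which is a nonzero constant on $R$. Then $(S^m\widehat\varphi)|_R$ has degree exactly $m-k$, and the claim follows.

After imposing the single linear condition $(S^m\widehat\varphi)(1)=0$, we still reach a space of polynomials of dimension at least $m>n$. We can therefore choose $\varphi_i\in C_c^\infty(\Int I_i)$ successively, in such a way that $\psi_i=\widehat\varphi_i$ and $Q_i=(S^m\psi_i)|_R$ satisfy
\[
(S^m\psi_i)(1)=0\,,\qquad Q_0,Q_1,\ldots,Q_n\ \text{ are linearly independent}.
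\]
Being polynomials, the $Q_i$ are independent on every open interval. Let $O_j\subset R$ be the open interval between $J_{j-1}+1/2$ and $J_j+1/2$, where $J_0=\{0\}$. There are $\gamma_j\in C_c^\infty(O_j)$ with
\[
\int\gamma_j\,Q_0=0\,,\qquad \int\gamma_j\,Q_i=M_{ji}-M_{j-1,i}\quad(1\leq i\leq n)\,,
\]
where $M_{0i}=0$. Put $T_0=m+5/2$ and
\[
b_0(t)=-\lambda\sum_{k=1}^m\chi(t-k)\,,\qquad b_1(t)=\sum_{i=1}^n\varphi_i(t)+\sum_{j=1}^q\gamma_j(t-m-1)\,.
\]
Property (i) is clear, and~\eqref{eq:step} gives the formula for $z^1$. Next,
\[
z^{m+1}=\zeta\,S^m1+\ep\sum_iu_i\,S^m\psi_i\,,
\]
whose end value is $0$ if $a_*>1/e$ or $\zeta=0$. One more step shows that $z^{m+2}=\ep^2(Mu)_j$ on $J_j+1/2$. Since $z^{T_0}(\tau)=z^{m+2}(\tau+1/2)$ for $\tau\leq1/2$, (ii) holds.
\end{proof}

We call the equation in (ii), or a time translate of it, a \emph{linear phase} for $(\cI,\cJ,M)$. By (i), its final end value is the last stored entry. By appending a null row to $M$ and one more interval to $\cJ$, we can make that end value $0$ instead. In this case the phase is said to be \emph{closed}.

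\begin{theorem}\label{th:periodic}
Let $d\geq0$ and $a,r>0$, let $G\colon\R^n\to\R^n$ be a polynomial map, and let $D$ be a closed ball. There exist an $f$ satisfying~\ref{F1}--\ref{F2}, an injective linear map $\Theta\colon\R^n\to X$, and a bounded smooth map $\wit G\colon\R^n\to\R^n$ equal to $G$ on $D$, such that:
\begin{itemize}
\item[\rm(i)] The period map of~\eqref{eq:per} satisfies $P\circ\Theta=\Theta\circ\wit G$.
\item[\rm(ii)] If $a\,r\,e^{1+dr}>1$, then also $P(X)\subset\Theta(\R^n)$. In particular, $P$ realises $G|_D$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $G$ as in~\eqref{eq:ridge}, and cut off the $p_j$ outside a large interval. This gives $p_j\in C_c^\infty(\R)$ and $\wit G(x)=\Gamma\,p(Ax)$. By repeating each row of $A$, with the function $-p_j$ and a null column in $\Gamma$, we can assume that
\begin{equation}\label{eq:sum0}
\textstyle\sum_{j=1}^qp_j((Ax)_j)=0\quad\text{for all }x\in\R^n.
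\end{equation}
Let $\Sigma$ be the invertible matrix of partial sums, $(\Sigma u)_j=u_1+\cdots+u_j$. Take a frame $\cH$ with $n$ intervals, and interlaced frames $J_1<I_1<\cdots<J_q<I_q$. Fix $\omega_j\in C_c^\infty(\Int J_j)$ with $\omega_j\geq0$ and $\int\omega_j^2=1$. We define $g$ on $[0,T]$ by joining four phases, where $\tau\in[0,1]$ is the time within a step:
\begin{enumerate}
\item a closed linear phase for $(\cH,\cJ,A)$;
\item one step with $g=\theta\sum_j\omega_j'(\tau)\,p_j(z/\ep^2)$;
\item one step with $g=\kappa\sum_j\omega_j(\tau)\,z$;
\item a closed linear phase for $(\cI,\cH,\Gamma\,\Sigma^{-1})$.
\end{enumerate}
The total length $T$ does not depend on the positive constants $\ep$, $\theta$ and $\kappa$. First take $\ep$ so small that $\partial_zg\geq-a_*$ in (1) and (4), which is possible because the maps $b_0$ and $b_1$ built above have disjoint supports. Then take $\theta$ so small that the same holds in (2). Finally, put $\kappa=e^{dT}/(\theta\ep^2)$. The slope in (3) is nonnegative, and so~\ref{F1} and~\ref{F2} hold.

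Suppose that $z^0$ stores $x$ on $\cH$ and has end value $0$. Then
\[
z^1=\Theta(x):=\ep\textstyle\sum_ix_i\psi_i\,,
\]
with the maps $\psi_i$ of the first phase. After (1), the window stores $\ep^2Ax$ on $\cJ$ and has end value $0$. After (2), it is $\theta\sum_jp_j((Ax)_j)\,\omega_j$. After (3), it stores $\kappa\theta\,\Sigma\,p(Ax)$ on $\cI$, and its end value is $0$ by~\eqref{eq:sum0}. Hence $e^{-dT}z^T$ stores $\wit G(x)$ on $\cH$ and has end value $0$. It follows that $e^{-dT}z^{T+1}=\Theta(\wit G(x))$, which proves (i).

Now let $a_*>1/e$, and let $z^1$ be arbitrary. As $g$ vanishes in (3) for $\tau\in I_j$, the window after this step stores some vector on $\cI$. Whatever its end value, Proposition~\ref{prop:lin}(ii) shows that $e^{-dT}z^T$ stores some $x$ on $\cH$ and has end value $0$. Thus $e^{-dT}z^{T+1}=\Theta(x)$. This proves (ii), with $\Pi=\Theta^{-1}\circ P$.
\end{proof}

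\begin{coro}\label{coro:iff}
The class of equations~\eqref{eq:per} satisfying~\ref{F1}--\ref{F2} is universal if and only if $a\,r\,e^{1+dr}>1$.
\end{coro}
\begin{proof}
Polynomial maps are dense, so that the condition is sufficient. If the class is universal, some $P$ realises a map $G$ with a hyperbolic solenoid attractor $\Lambda$. Then $\|DG^k(x)\|$ grows exponentially for all $x$ near $\Lambda$. Since $D\Pi\,D\Theta=DG$ is invertible on $\Lambda$, the derivative $D\Pi$ is onto near $\Theta(\Lambda)$. Differentiating $\Pi\circ P^k=G^k\circ\Pi$, we see that $\|DP^k\|$ grows exponentially on an open set of points with relatively compact orbits. By Proposition~\ref{prop:tame}, \eqref{eq:ST} cannot hold.
\end{proof}

Theorem~\ref{th:periodic} uses large positive slopes, on which the exponential ordering puts no restriction. Ryabov's reduction of $y'(t)=f(t,y(t-r))$ to a scalar ordinary equation requires instead $|\partial_yf|\leq L$ with $L\,r\,e<1$. Immediately beyond this bound, all one-dimensional dynamics appear.

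\begin{theorem}\label{th:ryabov}
Let $L\,r\,e>1$, and let $G\colon\R\to\R$ be smooth with bounded derivative. There is an $f$ satisfying~\ref{F1} and $|\partial_yf|\leq L$ such that every solution of $y'(t)=f(t,y(t-r))$ satisfies $y((k+1)T)=G(y(kT))$ for all $k\geq0$.
\end{theorem}
\begin{proof}
Here $z=y$ and $g=f$. Fix a frame $\cJ=(J_1)$ and a nonzero $\omega\in C_c^\infty(\Int J_1)$ with $0\leq\omega\leq L$, and put $\overline\omega=\int\omega$. Begin with a step with $g=0$, after which the window is the constant $y(0)$. Continue with a closed linear phase for $(\cJ,\cJ,1)$, with $a_*=L$ and $\ep\,\|b_1\|_\infty\leq L$. Then make a step with $g=\theta\,\omega(\tau)\,G(z/\ep^2)$, after which the end value is $\theta\,\overline\omega\,G(y(0))$.

A step with $g=0$ followed by a step with $g=\omega(\tau)\,z$ multiplies the end value by $1+\overline\omega$. Finish with $l$ such pairs, and choose $\theta$ so that $\theta\,\overline\omega\,(1+\overline\omega)^l=1$. If $l$ is large, then $\theta$ is so small that $|\partial_zg|\leq L$ throughout.
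\end{proof}

\section{Arbitrary dynamics in the autonomous case}\label{sec-aut}
We turn to equation~\eqref{eq:aut}, again with $r=1$. The map $Y(s)=\int_0^se^{-d\rho}\,d\rho$ solves $Y'=-d\,Y+1$, and it is a diffeomorphism of $\R$ onto an open interval. Given $h\in C_c^\infty(\R)$, define $f(Y(s))=1+h(s)$, and $f=1$ outside $Y(\R)$. As long as a solution takes values in $Y(\R)$, its \emph{position} $s(t)=Y^{-1}(y(t))$ satisfies
\begin{equation}\label{eq:s}
s'(t)=1+e^{d\,s(t)}\,h(s(t-1))\,.
\end{equation}
For most of the time the position will advance with speed $1$, and information will be carried by small lags with respect to this uniform motion. We need three lemmas. The first one splits a polynomial map into simple operations, the second one provides the spikes which perform them, and the third one sends the position back to its starting point.

A map $E\colon\R^q\to\R^q$ is \emph{elementary} if there are polynomials $p_1,\ldots,p_q$ and an integer $\ell\geq0$, its \emph{shift}, such that
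\[
E(u)_j=\sum_{i\leq\min(q,\,j+\ell)}p_i(u_i)\,,\qquad 1\leq j\leq q\,.
\]

\begin{lema}\label{lema:elem}
Let $G\colon\R^n\to\R^n$ be polynomial. There are $q$, a set $I\subset\{1,\ldots,q\}$ with $n$ elements, and elementary maps $E_0,\ldots,E_{N-1}$ of $\R^q$, with $N\geq2$, such that the polynomials of $E_0$ vanish for $i\notin I$ and
\[
\big(E_{N-1}\circ\cdots\circ E_0(u)\big)\big|_I=G(u|_I)\quad\text{for all }u\in\R^q.
\]
\end{lema}
\begin{proof}
Consider input indices $i_1<\cdots<i_m$, and output indices $j_1<\cdots<j_k$ with $j_1\geq i_m+m$ and gaps at least $m$. Take polynomials $p_1,\ldots,p_m$ and $M\in\R^{k\times m}$, and put $v_\nu=p_\nu(u_{i_\nu})$. We first show that $m+1$ elementary maps with shift $0$ can place $Mv$ at the output indices.

The first map uses $p_\nu$ at the index $i_\nu$, and $0$ elsewhere. The next $m-1$ maps are plain partial sums. After them, the entry with index $j\geq i_m$ is
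\[
\sum_{\nu=1}^m v_\nu\binom{j-i_\nu+m-1}{m-1}\,.
\]
By Taylor's formula and Vandermonde's determinant, $m$ distinct translates of a polynomial of degree $m-1$ are linearly independent. Hence any $m$ consecutive such entries determine $v$ linearly. In the last map, use linear polynomials on each block $j_l-m<i\leq j_l$, chosen so that the block contributes $(Mv)_l-(Mv)_{l-1}$, where $(Mv)_0=0$. Use $0$ at the other indices. The output entries are then those of $Mv$.

Now write $G(x)=\Gamma\,p(Ax)$, where $A$ has $k$ rows, and let $I=\{k,2k,\ldots,nk\}$. Apply the construction with inputs $I$, identity polynomials and matrix $A$. Apply it again to the resulting outputs, with $p$ and $\Gamma$, and with output indices $I+\ell$ for a large $\ell$. It remains to take $q=nk+\ell$ and to give the last map the shift $\ell$.
\end{proof}

Fix a map $\kappa\in C_c^\infty(\R)$ with $\int\kappa=1$.

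\begin{lema}\label{lema:gate}
For every polynomial $p$ and every $R>0$ there is an $\eta\in C_c^\infty(\R)$ with $\int\eta=0$ and
\[
\int_\R\eta\big(u+\rho+\kappa(\rho)\big)\,d\rho=p(u)\quad\text{for }|u|\leq R\,.
\]
\end{lema}
\begin{proof}
Let $(\Delta\eta)(u)=\int_{\supp\kappa}\big[\eta(u+\rho+\kappa(\rho))-\eta(u+\rho)\big]\,d\rho$. This operator takes $u^k$ into $k\,u^{k-1}$ plus terms of lower degree. Hence $\Delta Q=p$ for some polynomial $Q$. Choose $\eta\in C_c^\infty(\R)$ with $\int\eta=0$, and equal to $Q$ on an interval so large that $\Delta\eta=\Delta Q$ on $[-R,R]$. The integral in the statement is $(\Delta\eta)(u)+\int\eta$.
\end{proof}

\begin{lema}\label{lema:return}
Let $N\geq2$ and $T\in(2N-1/20,2N)$, and put $t_*=2N-1/2$. There is a smooth $h_0$, with compact support in $(-0.38,-0.36)\cup(t_*-1,t_*-0.99)$, such that the solution $s_0$ of~\eqref{eq:s} with $h=h_0$ and $s_0(t)=t$ on $[3/4,7/4]$ has the following properties:
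\begin{itemize}
\item[\rm(i)] $s_0(t)=t$ on $[3/4,t_*]$, and $s_0(t)=t-T$ on $[t_*+0.01,t_*+1]\cup[T+2/3,T+2]$.
\item[\rm(ii)] During $[t_*,t_*+0.01]$, $s_0$ crosses $[-0.4,2N-0.6]$ exactly once, and $Y\circ s_0$ has a constant negative derivative along this crossing.
\item[\rm(iii)] $s_0(t)\in(0.4,0.7)$ for $t\in[t_*+1,T+2/3]$.
\end{itemize}
\end{lema}
\begin{proof}
Let $w\in(0,0.01)$ be small; the constants $C$ below do not depend on it. Note that $t_*+w-T\in(-0.5,-0.44)$. Choose a smooth map $y\colon[t_*,t_*+w]\to Y((-1,2N))$ which equals $Y(t)$ near the left end and $Y(t-T)$ near the right end, makes the crossing described in (ii), and satisfies $|y'|\leq C/w$. Its speed along the crossing is at least $1/(Cw)$. Define
\[
h_1(t-1)=y'(t)+d\,y(t)-1\quad\text{for }t\in[t_*,t_*+w]\,,
\]
and $h_1=0$ elsewhere. Fix a nonzero $h_2\in C_c^\infty(-0.38,-0.36)$ with $h_2\geq0$, and put $h_0=h_1+\lambda\,h_2$.

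For every $\lambda$, the solution of~\eqref{eq:aut} is $Y(t)$ up to $t_*$, the chosen map on $[t_*,t_*+w]$, and $Y(t-T)$ on $[t_*+w,t_*+1]$. From then on,
\begin{equation}\label{eq:v}
v(t):=e^{d(t-T)}\big(y(t)-Y(t-T)\big)\quad\text{satisfies}\quad v'(t)=e^{d(t-T)}\,h(s(t-1))\,,
\end{equation}
here with $h=h_0$ and $s=s_0$. For $t\in[t_*+1,T+2/3]$, the delayed time lies in $[t_*,T-1/3]$, where $s_0$ does not depend on $\lambda$. There the position spends a time at most $Cw^2$ in $\supp h_1$, and $|h_1|\leq C/w$. So $h_1$ changes $v$ by at most $Cw$. The position also crosses $\supp h_2$ with speed $1$, so that the contribution of $h_2$ lies between $1/C$ and $C$. Thus there is a $\lambda$ with $|\lambda|\leq Cw$ and $v(T+2/3)=0$, and then $|v|\leq Cw$ on $[t_*+1,T+2/3]$. For $w$ small this gives (iii). As $h_0$ vanishes on $[-1/3,1]$, we get $s_0(t)=t-T$ on $[T+2/3,T+2]$.
\end{proof}

\begin{theorem}\label{th:aut}
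Let $d\geq0$ and $r>0$. The class of equations~\eqref{eq:aut} with $f$ smooth and bounded is universal. If $d=0$, then every polynomial map is realised on every ball.
\end{theorem}
\begin{proof}
Let $G$ be polynomial. Take $q$, $I$ and $E_0,\ldots,E_{N-1}$ from Lemma~\ref{lema:elem}, and let $p_{kj}$ and $\ell_k$ be the polynomials and the shift of $E_k$. Let $R$ exceed the absolute value of every entry that appears when these maps are applied successively to a point of $D$, extended by zeros outside $I$. Let $\eta_{kj}$ be given by Lemma~\ref{lema:gate} for $p_{kj}$ and $R$. Define
\[
t_0=0\,,\qquad t_{k+1}=t_k+2-\big(\ell_k+\tfrac12\big)\,\delta\,,\qquad T=t_N\,,\qquad \alpha_{kj}=t_k-j\,\delta\,,
\]
with $\delta>0$ so small that $\alpha_{kj}\in(2k-1/20,2k)$ for $0\leq k\leq N$ and $1\leq j\leq q$. Observe that
\begin{equation}\label{eq:order}
\alpha_{ki}+2-\alpha_{k+1,j}=\big(j+\ell_k-i+\tfrac12\big)\,\delta
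\end{equation}
is never zero, and that it is positive exactly when $i\leq j+\ell_k$. From now on, $j$ is restricted to $I$ when $k=0$ or $k=N$.

With $h_0$ from Lemma~\ref{lema:return} and a small $\sigma>0$, put
\[
h(s)=h_0(s)+\sum_{k=0}^{N-1}\sum_j\left[e^{-d(\alpha_{kj}+1)}\,\kappa'\Big(\frac{s-\alpha_{kj}}{\sigma}\Big)+c_{kj}\,\eta_{kj}\Big(\frac{s-\alpha_{kj}-1}{\sigma}\Big)\right],
\]
where $c_{kj}=e^{-d(\alpha_{kj}+2)}$ for $k<N-1$, and $c_{kj}=e^{-d(\alpha_{kj}+2-T)}$ for $k=N-1$. We call the terms of the sum \emph{spikes}, and $\kappa'$ and $\eta_{kj}$ their \emph{profiles}. All the profiles have null integral. The section is
\[
U=\big\{\phi\in X\mid \phi(\theta)=Y(\tfrac74+\theta+\sigma\psi(\theta))\ \text{ with }\psi\in X,\ \psi(0)=0,\ \|\psi\|_\infty<\|\kappa\|_\infty+1\big\},
\]
which is open in the hyperplane $\phi(0)=Y(7/4)$. We start the solution at time $7/4$ with a value $\phi\in U$, and define its \emph{lag} $\xi$ by
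\[
s(t)=t+\sigma\,\xi(t)\ \text{ for }t\leq t_*\,,\qquad s(t)=t-T+\sigma\,\xi(t)\ \text{ for }t\geq T-1/3\,.
\]

In this proof, $O(\sigma)$ stands for $\sigma$ times a function which is smooth in $\sigma$, up to $\sigma=0$, and in finitely many real data ranging over bounded sets, and which \emph{vanishes identically if $d=0$}. The number $\sigma$ is taken small once all the bounds below have been fixed. The argument is divided into four claims.
\par\smallskip
\textbf{Claim 1.} On $[3/4,t_*]$ the lag is bounded, uniformly in $\phi\in U$ and in small $\sigma$. After time $7/4$ it is locally constant, except within a distance $C\sigma$ of the times $\alpha_{kj}+1$ and $\alpha_{kj}+2$.
\par\smallskip
The term $h_0$ does not act before $t_*$ as long as the lag is bounded. Suppose that the solution passes a spike with profile $\omega$ near the time $\alpha$, with a bounded lag. Put $\xi_0(\rho)=\xi(\alpha+\sigma\rho)$ and $\xi_1(\rho)=\xi(\alpha+1+\sigma\rho)$. By~\eqref{eq:s} and the choice of the coefficients of the spikes,
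\begin{equation}\label{eq:local}
\xi_1'(\rho)=e^{d\sigma(\rho+\xi_1(\rho))}\,\omega\big(\rho+\xi_0(\rho)\big)\,.
\end{equation}
The right-hand side vanishes outside a bounded interval of values of $\rho$, which depends only on $\omega$ and on the bound for $\xi_0$. Hence, for small $\sigma$, the variation of $\xi_1$ is bounded independently of $\sigma$ and $\phi$. The claim follows by induction over finitely many unit intervals.
\par\smallskip
\textbf{Claim 2.} Let $\alpha=\alpha_{kj}$. Suppose that $\xi$ is a constant $c_0$ near $\alpha$, and that it equals $c_1$ just before the spike acts near $\alpha+1$. Then
\[
\xi(\alpha+1+\sigma\rho)=c_1+\kappa(\rho+c_0)+O(\sigma)\,,
\]
so that the net change of $\xi$ near $\alpha+1$ is $O(\sigma)$. If $|c_1-c_0|\leq R$, its net change near $\alpha+2$ is $p_{kj}(c_1-c_0)+O(\sigma)$.
\par\smallskip
Equation~\eqref{eq:local} is an ordinary equation on a fixed compact interval, and it depends smoothly on the parameter $d\sigma$. Thus it is enough to consider $d\sigma=0$. The profile $\kappa'$ then gives the first formula. The profile $\eta_{kj}$ gives the net change
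\[
\int_\R\eta_{kj}\big(\rho+c_1+\kappa(\rho+c_0)\big)\,d\rho=p_{kj}(c_1-c_0)\,,
\]
by Lemma~\ref{lema:gate}.
\par\smallskip
\textbf{Claim 3.} For every $\phi\in U$,
\[
\xi(T-1/3)=\xi(t_*)+O(\sigma)\quad\text{and}\quad \xi(T+2/3)=\xi(t_*+1)+O(\sigma)\,.
\]
On $[T-1/3,t_*+1]\cup[T+2/3,T+9/5]$ the lag is uniformly bounded. It changes there only near the times $\alpha_{N-1,j}+2$ and $\alpha_{Nj}+1$, as described in Claim~2.
\par\smallskip
Let $\xi_-=\xi(t_*-1)$ and $\xi_+=\xi(t_*)$. Between these two times the lag changes only near the points $\alpha_{N-1,j}+1$. Since $N\geq2$, Claim~1 and~\eqref{eq:order} show that $\xi$ is constant near each $\alpha_{N-1,j}$. By Claim~2, $\xi_+-\xi_-=O(\sigma)$. On $[t_*,T-1/3]$ the solution satisfies
\[
y'(t)=-d\,y(t)+1+h_0(t-1+\sigma\xi_-)\,,\qquad y(t_*)=Y(t_*+\sigma\xi_+)\,.
\]
So its position is a smooth function of $(t,\sigma\xi_-,\sigma\xi_+)$ there, and it equals $s_0(t+\sigma\xi_+)$ when $\xi_-=\xi_+$. This gives the first formula. On $[T-1/3,t_*+1]$ only the spikes with profiles $\eta_{N-1,j}$ act, and~\eqref{eq:local} holds for them by the choice of $c_{N-1,j}$.

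On $[t_*+1,T+2/3]$ we use~\eqref{eq:v}, noting that $v=Y(\sigma\xi)$. The increment of $v$ on this interval is
\[
\int_{t_*}^{T-1/3}e^{d(t+1-T)}\,h(s(t))\,dt\,.
\]
The part due to $h_0$ is a smooth function of $(\sigma\xi_-,\sigma\xi_+)$. It vanishes when $\xi_-=\xi_+$, by Lemma~\ref{lema:return} and invariance under time translations. Hence it is $\sigma\,O(\sigma)$. Each spike is crossed once, with negative speed, by Lemma~\ref{lema:return}(ii). Taking the position as the variable of integration, we see that a spike with centre $\alpha$ and profile $\omega$ contributes
\[
\sigma\int_\R W(\alpha+\sigma\rho,\sigma\xi_-,\sigma\xi_+)\,\omega(\rho)\,d\rho\,,
\]
where $W$ is smooth, and constant if $d=0$. As $\int\omega=0$, this is also $\sigma\,O(\sigma)$, and the second formula follows.

The same integrals, taken over subintervals, show that $|s-s_0|\leq C\sigma$ on $[t_*+1,T+2/3]$. By Lemma~\ref{lema:return}(iii), the position avoids $\supp h$ during this time. Therefore the only spikes acting on $[T+2/3,T+9/5]$ are those centred at the points $\alpha_{0j}$. They are passed near the times $T+\alpha_{0j}=\alpha_{Nj}$, where the lag is locally constant by~\eqref{eq:order}. The claim is proved.
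\par\smallskip
\textbf{Claim 4.} The first return map $P\colon U\to U$ is well defined, and it realises a map $G+O(\sigma)$ on $D$.
\par\smallskip
For $1\leq k\leq N$, define the vector $u^k$ by
\[
u^k_j=\xi(t_k+3/4)-\xi(\alpha_{kj})\,,
\]
and put $\Pi(\phi)=(u^N_j)_{j\in I}$. The map $\Pi$ is smooth, since it is built from values of the solution at fixed times. Its range and $D$ lie in an open ball $V$ which does not depend on $\sigma$.

Let $x=\Pi(\phi)$ and $\wit s(t)=s(t+T-\sigma\,\xi(T+3/4))$. Then $\wit s(t)=t$ on $[0.7,0.9]$, and $\wit s(t)=t-\sigma x_j$ near $\alpha_{0j}$. By Claim~3, the restriction of $\wit s$ to $[0.7,1.79]$ is determined by $x$ alone. The same prescription defines it for every $x\in V$, and
\begin{equation}\label{eq:theta}
\frac{\wit s(t)-t}{\sigma}=\sum_{j\in I}\kappa\Big(\frac{t-1-\alpha_{0j}}{\sigma}-x_j\Big)+O(\sigma)\,,
\end{equation}
where the error is smooth in the local variable $\rho$ of each spike. Thus $\wit s$ crosses $7/4$ with speed $1$ at a time $7/4+\sigma\,O(\sigma)$. Let $\Theta(x)$ be the segment of $Y\circ\wit s$ at that time. It depends smoothly on $x$. It belongs to $U$, because the terms of the sum in~\eqref{eq:theta} have disjoint supports. The only other passage through the position $7/4$ takes place during the descent, and the segment is not in $U$ then. Hence $P=\Theta\circ\Pi$. Moreover, $x\mapsto(\kappa(\cdot-x_j))_{j\in I}$ is an injective immersion, so that $\Theta|_D$ is an embedding for small $\sigma$.

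Finally, let $\phi=\Theta(x)$ with $x\in D$, and let $u^0$ be $x$ extended by zeros. A small translation of time adds a constant to the values of the lag in the definition of $u^k$, and so it does not alter these vectors. By Claims~2 and~3 and induction on $k$, the net change of $\xi$ near $\alpha_{ki}+2$ is $p_{ki}(u^k_i)+O(\sigma)$. Up to $O(\sigma)$, the entry $u^{k+1}_j$ is the sum of those changes which occur after $\alpha_{k+1,j}$. By~\eqref{eq:order}, this means that
\[
u^{k+1}=E_k(u^k)+O(\sigma)\,,
\]
where only the entries in $I$ are considered for $k=N-1$. In particular, all the entries stay in $[-R,R]$. Lemma~\ref{lema:elem} yields $\Pi(\Theta(x))=G(x)+O(\sigma)$, as claimed.
\par\smallskip
As $\sigma\to0$, the realised map tends to $G$ in $C^\infty(D,\R^n)$, and it equals $G$ if $d=0$. Since polynomial maps are dense, the theorem follows.
\end{proof}

\begin{remark}\label{rem:birth}
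If $d>0$, adding a large constant $C$ to $y$ replaces $f$ by the positive function $f(\cdot-C)+d\,C$. The solutions used in the proof stay in a compact interval, outside which $f$ can be changed at will. Hence $f$ can be taken to be a birth function: positive on $(0,\infty)$, null at $0$ and decaying at infinity. Note also that the exact realisations in Theorems~\ref{th:periodic} and~\ref{th:aut} cover phenomena which are not structurally stable, such as the H\'enon attractors of Benedicks and Carleson~\cite{beca}.
\end{remark}

\section{An application to Nicholson equations}\label{sec-nich}
Consider the blowflies equation of Gurney et al.~\cite{gubl} in a periodic environment,
\begin{equation}\label{eq:nich}
y'(t)=-d\,y(t)+\beta(t)\,y(t-r)\,e^{-c(t)\,y(t-r)}\,.
\end{equation}
Under uniform persistence and the small delay condition of~\cite{nosv}, all its positive solutions approach a single one. Although the nonlinearity is now fixed, unimodal and sublinear, the next result shows that these features alone place no restriction on the robust dynamics.

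\begin{theorem}\label{th:nich}
Let $d>0$ and $r>0$. The class of equations~\eqref{eq:nich} with smooth coefficients $\beta\geq0$ and $c>0$ of a common period is universal. The realisations can be chosen so that $\Theta(D)$ consists of strictly positive maps.
\end{theorem}
\begin{proof}
By Lemma~\ref{lema:ridge}, it suffices to approximate a map $G(x)=\Gamma\,p(Ax)$ with $p_j(u)=e^{-u}$. Take $\cH$, $\cI$, $\cJ$, $\Sigma$ and $\omega_j$ as in the proof of Theorem~\ref{th:periodic}, now with $\int\omega_j=1$. We first build an auxiliary equation
\begin{equation}\label{eq:aux}
w'(t)=b(t)\,w(t-1)+\nu(t)\,e^{-w(t-1)/\ep^2}\,,\qquad t\in[0,T]\,,
\end{equation}
by joining three phases, with $a_*=1$:
\begin{enumerate}
\item a closed linear phase for $(\cH,\cJ,A)$;
\item one step with $b=0$ and $\nu=\ep^{-2}e^{dT}\sum_j\omega_j(\tau)$;
\item a linear phase for $(\cI,\cH,\Gamma\,\Sigma^{-1})$.
\end{enumerate}
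Outside (2), $\nu=0$. If $w^0$ stores $x$ on $\cH$, then the window after (2) stores $\ep^{-2}e^{dT}\,\Sigma\,p(Ax)$ on $\cI$. Hence $e^{-dT}w^T$ stores $G(x)$ on $\cH$.

We have $b=b_0+\ep\,b_1$, where $b_0\leq0$, and $b_0$, $b_1$ and $T$ do not depend on $\ep$. Choose a smooth $T$-periodic map $m\geq0$ which is positive on the supports of $b_0$ and $b_1$ and satisfies $\int_0^Tm=dT$. We take its support in $[0,T]$ so close to those supports that it misses phase (2), and has the properties in Proposition~\ref{prop:lin}(i) in phases (1) and (3). Put
\[
Z(t)=\exp\int_0^tm\,,\qquad B(t)=\frac{Z'(t)}{Z(t-1)}\,,
\]
so that $Z(t+T)=e^{dT}Z(t)$. Fix $\ep$ so small that $b<B$ on the supports of $b_0$ and $b_1$. For $\sigma>0$, choose a smooth positive $T$-periodic map $\gamma$ such that, for $t\in[0,T]$,
\[
\gamma(t)=1-\frac{b(t)}{B(t)}\ \text{ on }\supp m\,,\qquad \gamma(t)=\frac{Z(t-1)}{\sigma\,\ep^2}\ \text{ on }\supp\nu\,.
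\]
Here $b/B$ is read as $0$ where $b=0$. With $H_\gamma(u)=u\,e^{-\gamma(u-1)}$, consider
\[
z'(t)=\big(Z'(t)+\sigma\,\nu(t)\big)\,H_{\gamma(t)}\Big(\frac{z(t-1)}{Z(t-1)}\Big)\,,\qquad t\in[0,T]\,.
\]
This is the form~\eqref{eq:z} of equation~\eqref{eq:nich} for
\[
\beta(t)=e^{\gamma(t)-d}\,\frac{Z'(t)+\sigma\,\nu(t)}{Z(t-1)}\geq0\,,\qquad c(t)=\frac{\gamma(t)\,e^{d(t-1)}}{Z(t-1)}>0\,,
\]
and both coefficients have smooth $T$-periodic extensions.

Write $z=Z+\sigma w$. On $[0,T]$ we obtain
\begin{equation}\label{eq:w}
w'(t)=\begin{cases}
\dfrac{Z'(t)}{\sigma}\Big[H_{\gamma(t)}\Big(1+\dfrac{\sigma\,w(t-1)}{Z(t-1)}\Big)-1\Big] & \text{on }\supp m\,,\\[3mm]
\nu(t)\Big(1+\dfrac{\sigma\,w(t-1)}{Z(t-1)}\Big)\,e^{-w(t-1)/\ep^2} & \text{on }\supp\nu\,,\\[2mm]
0&\text{elsewhere}.
\end{cases}
\end{equation}
Since $H_\gamma(1)=1$ and $H_\gamma'(1)=1-\gamma$, the right-hand side extends smoothly to $\sigma=0$, where~\eqref{eq:w} becomes~\eqref{eq:aux}.

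The choice of $\supp m$ has two consequences, valid for every $\sigma$. First, for any initial window $z^1$, the window $e^{-dT}w^T$ stores a vector $\Pi(z^1)$ on $\cH$, and its end value is the last entry of this vector. Second, if $w^0$ stores $x$ on $\cH$ and has end value $x_n$, then $w^1$ depends only on $x$. In that case we put $\Theta(x)=Z^1+\sigma w^1$. Both maps are smooth. As $e^{-dT}z(\cdot+T)=Z+\sigma\,e^{-dT}w(\cdot+T)$, the period map is $\Theta\circ\Pi$.

By smooth dependence on $\sigma$, we have $\Pi\circ\Theta\to G$ in $C^\infty(D,\R^n)$ as $\sigma\to0$. Also, $(\Theta-Z^1)/\sigma$ converges in $C^1$ on $D$ to the injective linear map $x\mapsto x_n+\ep\sum_ix_i\psi_i$. Therefore, for small $\sigma$, the map $\Theta|_D$ is an embedding with strictly positive values.
\end{proof}

Together with Proposition~\ref{prop:attr}, the previous results give the following conclusion.

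\begin{coro}\label{coro:final}
Let $d,r>0$ and $a\,r\,e^{1+dr}>1$. Every hyperbolic attractor, of any dimension, is topologically conjugate to an attractor of each of the following maps:
\begin{itemize}
\item[\rm(i)] the period map of some equation~\eqref{eq:per} satisfying~\ref{F1}--\ref{F2};
\item[\rm(ii)] a return map of some autonomous equation~\eqref{eq:aut} with a smooth birth function;
\item[\rm(iii)] the period map of some Nicholson equation~\eqref{eq:nich}, acting on positive solutions.
\end{itemize}
\end{coro}

\begin{notas}
\textbf{1.} The birth rate in Theorem~\ref{th:nich} vanishes during part of each period, whereas~\cite{nosv} requires $\beta>0$. By the implicit function theorem, hyperbolic attracting periodic orbits persist when a small positive constant is added to $\beta$. Thus, also with $\beta>0$, one Nicholson equation can have exponentially stable positive subharmonic solutions of any finite list of prescribed orders.

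\textbf{2.} Periodic equations are almost periodic, so that Corollary~\ref{coro:iff} also limits any theory for recurrent equations which assumes only the lower bound~\ref{F2}. The period is part of the construction, and it is not prescribed. We do not claim that~\eqref{eq:ST} is optimal for global attraction within the Nicholson family, since the coefficients built in Theorem~\ref{th:nich} are far from it.

\textbf{3.} The functions $f$ in Theorem~\ref{th:aut} have many critical points. By~\cite{mpse}, the equations with $f'\neq0$ are not universal. Whether the autonomous equations with unimodal $f$ are universal is not decided here.
\end{notas}

\end{document}
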